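\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\spp}{\mathfrak{sp}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\spin}{\mathfrak{spin}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Ein}{Ein}
\DeclareMathOperator{\Scal}{Scal}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lemma}{Lemma}[section]

\title{Pleba\'nski complex and parallel spinors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}\noindent
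Krasnov and Shaw showed that the linearised hyper-K\"ahler equations in four dimensions extend to an elliptic complex, which encodes the linearised Einstein equations and can be gauge-fixed to a sum of two Dirac operators. This Pleba\'nski complex makes sense for every torsion-free $G$-structure with $G\subset{\rm O}(n)$. We determine all Riemannian manifolds on which it is elliptic. For the holonomy structure this happens exactly when the universal cover has a non-zero parallel spinor, and enlarging the structure group gives no further manifolds. Thus the complex is elliptic in every degree for ${\rm SU}(m)$, ${\rm Sp}(m)$, $G_2$, ${\rm Spin}(7)$ and their products, and it is not elliptic for ${\rm U}(m)$, for ${\rm Sp}(m){\rm Sp}(1)$, or for the holonomy of any non-flat symmetric space. For all the elliptic holonomy groups we recover the linearised Einstein equations from the second map. We also complete the differential, by first-order operators of negative degree, to a Dirac operator whose square is the standard Laplacian.
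\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The deformation theory of Yang-Mills instantons rests on an elliptic complex whose operators assemble into a Dirac operator \cite{AHS}. Krasnov and Shaw \cite{KS} found a gravitational counterpart. Let $\Sigma^i$ be the three K\"ahler forms of a hyper-K\"ahler 4-manifold, let $E=\R^3$, and let $S\subset E\otimes\Lambda^2$ be the tangent space to the ${\rm GL}(4,\R)$ orbit of $\Sigma^i$. Linearising $d\Sigma^i=0$ leads to their Pleba\'nski complex
\begin{equation}\label{KS}
TM\longrightarrow S\longrightarrow E\otimes\Lambda^1\longrightarrow E .
\end{equation}
They prove that it is elliptic, that the second map composed with a suitable adjoint gives the linearised Einstein equations, and that a gauge-fixed version is a sum of two Dirac operators. They also announce a version for holonomy ${\rm Spin}(7)$. Our purpose is to find the exact range of these phenomena, in all dimensions and for all holonomy groups.

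Let $V=\R^n$, let $\Lambda=\bigoplus\Lambda^k$ be the exterior algebra of $V^*$, and let $G\subset{\rm O}(n)$ be a Lie subgroup with Lie algebra $\g\subset\Lambda^1\otimes V$. The wedge product gives the Spencer map $\delta:\Lambda^{k-1}\otimes\g\to\Lambda^k\otimes V$, and we put
\begin{equation}
C^k=(\Lambda^k\otimes V)/\delta(\Lambda^{k-1}\otimes\g).
\end{equation}
Let $M$ be a connected Riemannian manifold with a torsion-free $G$-structure, that is, a reduction of the orthonormal frame bundle to $G$ which is preserved by the Levi-Civita connection. We use the same symbol for a representation and its associated bundle. The exterior covariant derivative descends to a complex
\begin{equation}\label{complex}
0\longrightarrow C^0\xrightarrow{\ d\ }C^1\xrightarrow{\ d\ }C^2\xrightarrow{\ d\ }\cdots\xrightarrow{\ d\ }C^n\longrightarrow0 .
\end{equation}
Its first three terms consist of vector fields, variations of the $G$-structure, and intrinsic torsions. This is the deformation complex of Hattori \cite{Hattori}. For $G={\rm SU}(2)$ it is (\ref{KS}), so we call it the Pleba\'nski complex of the $G$-structure. It is elliptic if its symbol sequence is exact, in every degree, at every non-zero real covector.

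We call $\g$ {\bf special} if there is an orthogonal splitting $V=V_0\oplus V_1\oplus\dots\oplus V_r$, $r\geq0$, with $\g=\g_1\oplus\dots\oplus\g_r$, where each $\g_i\subset\so(V_i)$ is one of
\begin{equation}\label{list}
\su(m)\subset\so(2m)\ \ (m\geq2),\qquad \spp(m)\subset\so(4m),\qquad {\rm Lie}(G_2)\subset\so(7),\qquad \spin(7)\subset\so(8).
\end{equation}
A special algebra fixes a spinor, and so every curvature tensor with values in it is Ricci-flat. By the Berger-Simons classification and Wang's theorem \cite{Wang}, the holonomy algebra of $M$ is special if and only if the universal cover of $M$ has a non-zero parallel spinor. Our main result is the following.

\begin{theorem}\label{A}
Let $M$ carry a torsion-free $G$-structure.
\begin{enumerate}
\item[(i)] If $\g$ is special, then (\ref{complex}) is elliptic.
\item[(ii)] If (\ref{complex}) is elliptic, then $V=V'\oplus V''$ and $\g=\g'\oplus\g''$, where $\g'\subset\so(V')$ is special and no non-zero curvature tensor takes values in $\g''\subset\so(V'')$.
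\item[(iii)] If $\g$ is the holonomy algebra, or if the holonomy algebra annihilates no non-zero vector, then (\ref{complex}) is elliptic if and only if $\g$ is special.
\end{enumerate}
In particular, a connected Riemannian manifold has a torsion-free structure with elliptic Pleba\'nski complex if and only if its universal cover has a non-zero parallel spinor.
\end{theorem}

The other two results of \cite{KS} have versions for every special algebra. A section $x$ of $C^1=\gl(V)/\g$ has a well-defined symmetric part $s$, and it varies the metric by $2s$. We write $\Ric'$ and $\Ein'$ for the linearised Ricci and Einstein tensors.

\begin{theorem}\label{B}
If $\g$ is special, there is a parallel symmetric bilinear form $Q$ on $C^2$ such that
\[
d^*d\,x=\Ein'(2s).
\]
Here $d^*:C^2\to C^1$ is defined by $\int\langle d^*\Gamma,x\rangle=\int Q(\Gamma,dx)$ for compactly supported $x$.
\end{theorem}

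Every bundle associated with the $G$-structure has a standard Laplacian $\Delta$, recalled in (\ref{standard}). It is the Hodge Laplacian on forms and the Lichnerowicz Laplacian on symmetric tensors.

\begin{theorem}\label{Cthm}
If $\g$ is special, there are first-order operators $d_{-l}:C^k\to C^{k-l}$, $l=1,3,5,\dots$, each given by $\nabla$ followed by a parallel bundle map, with the following properties.
\begin{itemize}
\item $D=d+d_{-1}+d_{-3}+\cdots$ is the Dirac operator of a parallel Clifford module structure on $C=\bigoplus C^k$. It is formally self-adjoint for a parallel positive definite inner product.
\item $D^2=\Delta$. In particular $dd_{-1}+d_{-1}d=\Delta$.
\item On $C^1$ the operator $d_{-1}$ is the de Donder gauge operator, and the symmetric part of $d_{-1}dx$ is $\Ric'(2s)$.
\item If $M$ is compact, the cohomology of (\ref{complex}) in degree $k$ is the kernel of $\Delta$ on $C^k$.
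\end{itemize}
\end{theorem}

For $G={\rm SU}(2)$ the operator $D$ is isomorphic to the sum of two Dirac operators found in \cite{KS}. The identity $dd_{-1}+d_{-1}d=\Delta$ forces ellipticity, so Theorem \ref{Cthm} holds for no other holonomy algebra.

Several parts of this picture were known. Goto \cite{Goto} studied a complex of differential forms for each of the four geometries (\ref{list}), and verified an ellipticity condition which he spells out in degrees one and two. We will see that his complex is isomorphic to (\ref{complex}). Hattori \cite{Hattori} gave a criterion for ellipticity in degree one and verified it for quaternion-K\"ahler manifolds of dimension at least twelve. By Theorem \ref{A} his result does not extend to all degrees. Ellipticity in all degrees for ${\rm Spin}(7)$ is contained in Zhang's list of Dolbeault-type complexes \cite{Zhang}. Dirac operators attached to instanton-type complexes in special holonomy are studied in \cite{BPS}. Shaw \cite{Shaw1,Shaw2} has developed the four-dimensional theory further, including a non-linear gauge fixing.

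Our proof of (i) is an algebraic form of Cartan's test, as applied to special holonomy by Bryant \cite{Bryant87,Bryant00}. The link between involutivity and exactness of symbol sequences goes back to Quillen \cite{Quillen}. Theorem \ref{B} is an application of the spinorial identity used by Witten \cite{Witten}; for ${\rm Spin}(7)$ compare \cite{Krasnov}. The operators in Theorem \ref{Cthm} come from a system of higher homotopies in the sense of Shamash and Eisenbud \cite{Shamash,Eisenbud}. The main new points are the converse (ii) and Theorem \ref{Cthm}.

There are three things we do not prove. We do not classify the algebras $\g''$ in (ii). They can be non-zero, see Section \ref{sec:end}, but they act only on a flat local factor of $M$. We do not claim that $Q$ is non-degenerate. Nor do we claim that $d_{-1}$ is an adjoint of $d$.

\section{Algebra of vector-valued differential forms}

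We identify $V$ with $\Lambda^1$ by the metric, and $e_i$ denotes an orthonormal basis. An endomorphism $x$ is the element $\sum e_i\otimes xe_i$ of $\Lambda^1\otimes V$. We write $u\curlywedge w$ for the skew endomorphism $z\mapsto\langle u,z\rangle w-\langle w,z\rangle u$. The normaliser $N$ of $\g$ in ${\rm O}(n)$ is a compact group containing $G$.

\subsection{The Spencer map}

Explicitly, $\delta(f\otimes A)=\sum_i f\wedge e_i\otimes Ae_i$. This is a map of left $\Lambda$-modules with cokernel $C=C(\g)$. We denote its kernel by $K=\bigoplus K^k$, with $K^k\subset\Lambda^k\otimes\g$. Taking the inner product with a vector shows that
\begin{equation}\label{Kdef}
\sum_a f_a\otimes A_a\in K\quad\Longleftrightarrow\quad \sum_a f_a\wedge A_aw=0\ \text{ for all } w\in V.
\end{equation}
Under the wedge pairing, the dual of $C^{n-k}$ is
\begin{equation}\label{Ldef}
L^k=\Big\{\lambda\in\Lambda^k\otimes V:\ \sum_i\langle\lambda,Ae_i\rangle\wedge e_i=0\ \text{ for all }A\in\g\Big\}.
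\end{equation}
The map $\delta:\Lambda^1\otimes\so(V)\to\Lambda^2\otimes V$, $(\delta\Gamma)(u,w)=\Gamma_uw-\Gamma_wu$, is an isomorphism. Hence $K^0=K^1=0$ and
\begin{equation}\label{low}
C^0=V,\qquad C^1={\rm Sym}^2V\oplus\so(V)/\g,\qquad C^2=\Lambda^1\otimes\so(V)/\g .
\end{equation}
The space $K^2$ consists of the curvature tensors with values in $\g$. By pair symmetry it lies in ${\rm Sym}^2\g$.

\subsection{The complex and its symbol}

On $M$ the subbundle $\im\delta$ is parallel and closed under wedge products. It is therefore preserved by $d^\nabla=\sum e_i\wedge\nabla_{e_i}$. The Bianchi identity says that $R(\cdot,\cdot)v=\delta\big(R(\cdot,v)\big)$, so $(d^\nabla)^2$ takes values in $\im\delta$. Thus (\ref{complex}) is a complex. Its symbol at $\xi$ is multiplication by $\xi$.

We call a graded $\Lambda$-module elliptic if multiplication by every non-zero $\xi\in V$ is an exact differential on it. We call $\g$ elliptic if $C$ is. Free modules are elliptic. The long exact sequences then show that if one of $C$, $\im\delta$, $K$ is elliptic, so are the other two. An elliptic module has zero Euler characteristic $\chi$.

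\subsection{Invariant subspaces}

If $V=\bigoplus V_i$ and $\g=\bigoplus\g_i$ with $\g_i\subset\so(V_i)$, possibly zero, then the definition gives
\begin{equation}\label{product}
C(\g)=\bigoplus_i\Lambda(V_i^\perp)\otimes C(\g_i).
\end{equation}
When only $V$ splits, we still have the following.

\begin{lemma}\label{summand}
If $\g$ is elliptic and $V'\subset V$ is invariant, then $\g|_{V'}\subset\so(V')$ is elliptic.
\end{lemma}

\begin{proof}
Let $V''$ be the orthogonal complement. If $f\in\Lambda V'\otimes\Lambda^jV''$, give grade $j$ to $f\otimes\g$ and to $f\otimes V'$, and grade $j-1$ to $f\otimes V''$. Both $\delta$ and multiplication by $\xi\in V'$ preserve the grade. The part of $C$ of grade $\dim V''$ is $C(\g|_{V'})$ times the volume form of $V''$. It is a direct summand of an exact complex.
\end{proof}

\subsection{Invariant forms}

Each algebra in (\ref{list}) is the stabiliser in $\gl(V)$ of a tuple of forms $\Phi=(\Phi_1,\dots,\Phi_r)$. In order, these are $(\omega,{\rm Re}\,\Omega,{\rm Im}\,\Omega)$, the three K\"ahler forms, $(\varphi,*\varphi)$, and the Cayley form. Put
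\begin{equation}\label{pi}
\pi(f\otimes v)=f\wedge(v\lrcorner\,\Phi).
\end{equation}
For $x\in\gl(V)$ the tuple $\pi(x)$ is the derivative of $(1+tx)^*\Phi$ at $t=0$. So $\pi$ descends to a map of $\Lambda$-modules $C\to\Lambda^{\oplus r}$, which is injective on $C^0$ and $C^1$. When $\Phi$ is parallel on $M$, the map $\pi$ carries $d$ to the exterior derivative. Its image is Goto's complex.

\section{Proof of ellipticity}

We first find an explicit basis of $C$. It shows that the complex is exact on polynomial sections in degrees $k\geq2$. This allows us to extend a contracting homotopy for the symbol from low degrees to all degrees.

\subsection{A monomial basis}

Let $\g$ be in (\ref{list}). In this subsection we may work over $\R$ or $\C$. Take a complete flag $U_0\subset\dots\subset U_n=V$ and a basis $\theta^1,\dots,\theta^n$ of $V^*$ such that $U_k$ is given by $\theta^{k+1}=\dots=\theta^n=0$. Let $c_k$ be the rank of
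\begin{equation}\label{restrict}
x\longmapsto\pi(x)|_{U_k},\qquad x\in\gl(V).
\end{equation}
Choose a basis of $C^1$ and assign to each of its elements $b$ a class $\cl(b)\in\{1,\dots,n\}$, so that the elements of class $>k$ span the kernel of (\ref{restrict}) in $C^1$. Exactly $c_k$ elements have class $\leq k$.

For $J\subset\{1,\dots,n\}$ let $\theta^J$ be the product of the $\theta^j$ with $j\in J$. The monomials $\theta^Jb$ span $C^{\geq1}$. We call such a monomial admissible if every $j\in J$ exceeds $\cl(b)$, and we give it the weight $\sum_{j\in J}j$.

\begin{lemma}\label{basis}
Suppose that
\begin{equation}\label{cartan}
c_0+c_1+\dots+c_{n-1}\geq\dim C^2 .
\end{equation}
Then the admissible monomials form a basis of $C^{\geq1}$, and $\pi$ is injective. Every other monomial is a combination of admissible ones of strictly larger weight.
\end{lemma}

\begin{proof}
Define the level of an admissible monomial to be $\max J$, or $\cl(b)$ if $J$ is empty. The map $\pi(\cdot)|_{U_k}$ kills those of level $>k$. We claim that in each degree it sends those of level $\leq k$ to linearly independent elements.

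In degree one this is the choice of basis. In higher degrees we use induction on $k$. A combination of level $\leq k$ has the form $y+\theta^kz$, where $y$ and $z$ are combinations of admissible monomials of level $\leq k-1$. Suppose that its image vanishes on $U_k$. Restriction to $U_{k-1}$ shows that the coefficients of $y$ vanish. Then $\theta^k\wedge\pi(z)$ vanishes on $U_k$. This means that $\pi(z)$ vanishes on $U_{k-1}$, so the coefficients of $z$ vanish too. This proves the claim.

There are $c_0+\dots+c_{n-1}$ admissible monomials in $C^2$, so by (\ref{cartan}) they form a basis. If $i\leq\cl(b)$, then $\pi(b)$ vanishes on $U_{i-1}$, and so $\pi(\theta^ib)$ vanishes on $U_i$. By the claim, $\theta^ib$ is a combination of monomials $\theta^jb'$ with $j>i$. Hence any non-admissible monomial is a combination of monomials of larger weight. Weights are bounded, so repeating this ends with admissible monomials. These therefore span $C^{\geq1}$, and the claim for $k=n$ gives the rest.
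\end{proof}

\subsection{Computation of the ranks}

We now find a flag satisfying (\ref{cartan}) in each case. The map (\ref{restrict}) depends only on $x|_{U_k}$, so we regard it as defined on ${\rm Hom}(U_k,V)$. If it is onto for one $k$, it is onto for all smaller $k$. The ranks for the two exceptional algebras are due to Bryant \cite{Bryant87}, and we include short proofs.

\medskip\noindent{\it The algebra $\su(m)$.} For $m\leq k<2m$ take $U_k=\C^{k-m}\oplus\R^t\subset\C^m$, where $t=2m-k$. The coordinates $z^1,\dots,z^m$ are independent complex 1-forms on $U_k$, and $x$ is given by their variations $\dot z^j$. The variation of $\Omega=z^1\wedge\dots\wedge z^m$ vanishes on $U_k$ exactly when $\dot z=az$ with $a\in\mathfrak{sl}(m,\C)$. Modulo $\su(m)$ we can take $a$ Hermitian. Then $\omega$ varies by a non-zero multiple of $\sum a_{jl}z^l\wedge\bar z^j$.

On $U_k$ the only relations among the $z^j,\bar z^j$ are $\bar z^j=z^j$ for the last $t$ indices. So the variation of $\omega$ vanishes exactly when $a$ is a real symmetric tracefree matrix supported in the last $t\times t$ block. Therefore
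\[
c_k=2mk-(m^2-1)-\tbinom{t+1}2+1,\qquad m\leq k<2m .
\]
In particular $c_m=\binom m2+2$, so the map is onto for $k=m$, and $c_k=\binom k2$ for $k<m$. Summing,
\[
\sum_{k<2m}c_k=\tbinom m3+m^2(3m-1)-m^3+2m-\tbinom{m+2}3=2m(m^2-m+1)=\dim C^2 .
\]

\medskip\noindent{\it The algebra $\spp(m)$.} We use the twistor description of $V_\C$ as the space of linear functions $v(\zeta)$ of $\zeta\in\C^2$ with values in a symplectic space $(F,\epsilon)$ of dimension $2m$. The K\"ahler forms span the same space as the three coefficients of $\epsilon(v(\zeta),w(\zeta))$. Take a basis $f_1,\dots,f_{2m}$ of $F$ and put $f_0=f_{2m+1}=0$. Choose a flag in which $U_{2m+1}$ is spanned by $\zeta_0f_j+\zeta_1f_{j-1}$, $1\leq j\leq2m+1$. For $k\geq2m+1$, evaluation at any $\zeta\neq0$ then maps $U_k$ onto $F$.

For such $k$, an element $x$ of the kernel satisfies
\[
\epsilon\big((xu)(\zeta),u'(\zeta)\big)+\epsilon\big(u(\zeta),(xu')(\zeta)\big)=0,\qquad u,u'\in U_k .
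\]
So $u(\zeta)=0$ implies $(xu)(\zeta)=0$, and $(xu)(\zeta)=A(\zeta)u(\zeta)$ for a unique $A(\zeta)\in\spp(F)$. This is a holomorphic function on $\C P^1$, hence constant. Thus $c_k\geq4mk-m(2m+1)$. For $k=2m+1$ this bound equals $3\binom k2$, so the map is onto. Summing,
\[
\sum_{k<4m}c_k\geq3\tbinom{2m+1}3+(2m-1)(10m^2-m)=12m^2(2m-1)=\dim C^2 .
\]

\medskip\noindent{\it The algebra $\spin(7)$.} The Cayley form restricts on a hyperplane to $*\varphi$, whose ${\rm GL}(7,\R)$ orbit is open. So $c_k=\binom k4$ for $k\leq7$, and the sum is $56=\dim C^2$.

\medskip\noindent{\it The algebra of $G_2$.} On a hyperplane, $(\varphi,*\varphi)$ restricts to $({\rm Re}\,\Omega,\frac12\omega^2)$, whose stabiliser is $\su(3)$. So $c_6\geq36-8=28$. Next we show that the map is onto for $k=5$. Its values are the restrictions of the pairs $(\alpha,*Z\alpha)$, where $\alpha\in\Lambda^3$ is arbitrary and
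\[
Z=\tfrac43P_1+P_7-P_{27}=-1+\tfrac73P_1+2P_7
\]
in terms of the projections onto the irreducible parts of $\Lambda^3$, see \cite[Section 10.3]{Joyce}. Let $(a,b)\in\Lambda^3U_5\oplus\Lambda^4U_5$ be orthogonal to all these pairs, and put $\gamma=*b$. Then $Z\gamma=-a$. The form $\gamma$ is decomposable and orthogonal to $\Lambda^3U_5$, so $\langle Z\gamma,\gamma\rangle=0$. Since $\varphi$ and $*\varphi$ have comass one, $|P_1\gamma|^2\leq|\gamma|^2/7$ and $|P_7\gamma|^2\leq|\gamma|^2/4$. Hence $\langle Z\gamma,\gamma\rangle\leq-|\gamma|^2/6$, which gives $\gamma=0$ and $a=0$. So $(c_3,c_4,c_5)=(1,5,15)$, and the sum is at least $49=\dim C^2$.

\medskip
Lemma \ref{basis} thus applies in all four cases, and (\ref{complex}) is isomorphic to Goto's complex. Counting admissible monomials gives, for example, the dimensions
\[
{\rm SU}(2):\ 4,13,12,3,\qquad G_2:\ 7,35,49,28,8,1,\qquad {\rm Spin}(7):\ 8,43,56,28,8,1 .
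\]
For ${\rm SU}(2)$ the map $\pi$ identifies the complex with $TM\to S\to E\otimes\Lambda^3\to E\otimes\Lambda^4$. The isomorphism $a^i\mapsto\epsilon^{ijk}a^j\wedge\Sigma^k$ from $E\otimes\Lambda^1$ to $E\otimes\Lambda^3$ turns this into (\ref{KS}), up to non-zero constant factors.

\subsection{Polynomial sections}

Let $\mathcal P$ be the ring of polynomials in the coordinates $y^i$ on $V$, where $dy^i=\theta^i$. On flat space $d=\sum\partial_i\otimes\theta^i$ acts on $\mathcal P\otimes C$.

\begin{lemma}\label{formal}
If $\g$ is special, the complex $\mathcal P\otimes C$ is exact at $\mathcal P\otimes C^k$ for all $k\geq2$.
\end{lemma}

\begin{proof}
By (\ref{product}), the K\"unneth formula and the polynomial Poincar\'e lemma, we can assume that $\g$ is in (\ref{list}). We can also complexify. Use the basis $y^\alpha\theta^Jb$ with $\theta^Jb$ admissible, and give $y^i$ the weight $i$. By Lemma \ref{basis}, $d$ is the sum of terms that raise the weight and of the weight-preserving operator
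\[
d'(y^\alpha\theta^Jb)=\sum_{i>\cl(b)}\partial_i(y^\alpha)\,\theta^i\theta^Jb .
\]
For each $b$ this is the de Rham differential in the variables $y^i$, $i>\cl(b)$. It is exact when $J$ is non-empty. So the lowest weight part of a closed element of degree $k\geq2$ can be removed by subtracting an exact element. The process terminates, because $d$ preserves $|\alpha|+|J|$ and the weight is bounded when this number is fixed.
\end{proof}

From now on $h_0(\xi)$ denotes multiplication by $\xi$ on $C$.

\begin{lemma}\label{extend}
Let $\g$ be special. Let $T(\xi)$ be an $N$-equivariant family of endomorphisms of $C$ of degree $l$, quadratic in $\xi$ and commuting with $h_0(\xi)$. Let $h(\xi)$ be an equivariant family of degree $l-1$, linear in $\xi$ and defined on $C^{\leq2}$, such that
\begin{equation}\label{homotopy}
h(\xi)h_0(\xi)+h_0(\xi)h(\xi)=T(\xi)
\end{equation}
holds on $C^{\leq1}$. Then $h$ extends to such a family on all of $C$, with (\ref{homotopy}) valid everywhere.
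\end{lemma}

\begin{proof}
The graded dual of $\mathcal P$ is the ring of polynomials in $\xi$, and the transpose of $\partial_i$ is multiplication by $\xi_i$. The dual of Lemma \ref{formal} is therefore the following statement. If $k\geq2$ and $f(\xi)$ is a homogeneous polynomial family of linear maps on $C^k$ with $f(\xi)h_0(\xi)=0$, then $f(\xi)=f'(\xi)h_0(\xi)$ for a family $f'$ on $C^{k+1}$ of polynomial degree one less.

Suppose that $h$ is defined on $C^{\leq k}$, where $k\geq2$, and that (\ref{homotopy}) holds on $C^{<k}$. Put $f=T-h_0h$ on $C^k$. On $C^{k-1}$ we have $fh_0=h_0(T-hh_0)=h_0^2h=0$. So $f=f'h_0$ with $f'$ linear in $\xi$. Define $h$ on $C^{k+1}$ to be the average of $f'$ over $N$.
\end{proof}

\subsection{Proof of Theorem \ref{A}(i)}

We construct a family $h_1(\xi)$ of degree $-1$ with
\begin{equation}\label{h1}
h_1(\xi)h_0(\xi)+h_0(\xi)h_1(\xi)=|\xi|^2 .
\end{equation}
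This makes the symbol sequence exact for $\xi\neq0$. By Lemma \ref{extend} we only need to define $h_1$ on $C^1$ and $C^2$.

Write $x=s+a$, with $s$ symmetric and $a$ skew, and put
\begin{equation}\label{donder}
h_1(\xi)x=2s\xi-(\tr s)\,\xi .
\end{equation}
For $v\in C^0$ the element $h_0(\xi)v$ is the matrix $v\xi^T$, and (\ref{h1}) on $C^0$ follows at once. On $C^1$, the element $|\xi|^2x-h_0h_1x$ has symmetric and skew parts
\begin{equation}\label{parts}
|\xi|^2s-s\xi\xi^T-\xi\xi^Ts+(\tr s)\,\xi\xi^T\qquad\text{and}\qquad|\xi|^2a-\xi\curlywedge s\xi .
\end{equation}
We must express these through $h_0(\xi)x$. Define $\Gamma\in\Lambda^1\otimes\so(V)$ by
\[
\Gamma_u=\langle\xi,u\rangle a-\xi\curlywedge su .
\]
Then $\Gamma_uw-\Gamma_wu=\langle\xi,u\rangle xw-\langle\xi,w\rangle xu$. So $\delta\Gamma=\xi\wedge x$, and under (\ref{low}) the element $h_0(\xi)x$ is $\Gamma$ modulo $\g$. The skew part in (\ref{parts}) is $\Gamma_\xi$.

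The tensor $R=\xi\wedge\Gamma$ satisfies $\delta R=0$, so it is a curvature tensor. Its Ricci contraction is
\[
\sum_iR(u,e_i)e_i=|\xi|^2su-\langle su,\xi\rangle\xi-\langle\xi,u\rangle\big(s\xi-(\tr s)\,\xi\big),
\]
which is the symmetric part in (\ref{parts}). The Ricci contraction vanishes on curvature tensors with values in $\g$. Hence there is an $N$-equivariant linear map $\rho:\Lambda^2\otimes\so(V)/\g\to{\rm Sym}^2V$ which sends the class of every curvature tensor to its Ricci tensor. Define $h_1$ on $C^2$ by
\[
h_1(\xi)\Gamma=\rho(\xi\wedge\Gamma)+\Gamma_\xi .
\]
Then (\ref{h1}) holds on $C^1$, and Theorem \ref{A}(i) is proved.

\section{Failure of ellipticity}

We use Simons' theorem \cite{Simons} in the following form. If $\g\subset\so(V)$ is irreducible and $K^2\neq0$, then either its connected group is transitive on the unit sphere, or $\g$ is the isotropy algebra of an irreducible symmetric space of compact type. The transitive algebras \cite[Chapter 7]{Besse} are those in (\ref{list}), the isotropy algebras $\so(n)$, $\mathfrak u(m)$, $\spp(m)\oplus\spp(1)$, $\spin(9)$ of the rank one symmetric spaces, and $\spp(m)\oplus\mathfrak u(1)$. We show that neither an isotropy algebra nor $\spp(m)\oplus\mathfrak u(1)$ is elliptic.

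\subsection{A test}

\begin{lemma}\label{test}
Let $A\in\g_\C$ and $v\in V_\C$. Suppose that $\xi=Av$ is a non-zero complex multiple of a real vector, and that $AV_\C\cap\g_\C v=\C\xi$. Then $\g$ is not elliptic.
\end{lemma}

\begin{proof}
Let $\xi\wedge f$ be the product of a basis of $AV_\C$, and $\xi\wedge f'$ the product of a basis of $\g_\C v$. By hypothesis $\xi\wedge f\wedge f'\neq0$. By (\ref{Kdef}) the element $\kappa=\xi\wedge f\otimes A$ lies in $K_\C$, and clearly $\xi\wedge\kappa=0$.

If $K$ is elliptic, then $\kappa=\xi\wedge\kappa'$ with $\kappa'\in K_\C$. Necessarily $\kappa'=f\otimes A+\sum\xi\wedge f_a\otimes A_a$ for some $f_a$ and $A_a\in\g_\C$. Now (\ref{Kdef}) with $w=v$ gives
\[
f\wedge\xi+\sum\xi\wedge f_a\wedge A_av=0 .
\]
Multiplying by $f'$ kills the sum and leaves $f\wedge\xi\wedge f'=0$, a contradiction.
\end{proof}

For $\mathfrak u(m)$, with complex structure $I$, take $A=e_1\curlywedge Ie_1$ and $v=e_1$. Then $Av=Ie_1$, the image of $A$ is spanned by $e_1$ and $Ie_1$, and $\g v\perp e_1$. So $\mathfrak u(m)$ is not elliptic.

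\subsection{Symmetric spaces}

Let $\mathfrak l=\g\oplus V$ be the compact Lie algebra of an irreducible symmetric space, with involution $\sigma$. By a long root subalgebra we mean the $\su(2)\subset\mathfrak l$ attached to a long root of a simple ideal, for some maximal torus. In the simply laced case all roots count as long.

\begin{lemma}
If a long root subalgebra $\mathfrak s$ commutes with $\mathfrak s'=\sigma\mathfrak s$, then $\g$ is not elliptic.
\end{lemma}

\begin{proof}
Take a standard triple $(X,H,Y)$ in $\mathfrak s_\C$ with $iH\in\mathfrak s$, and let $(X',H',Y')$ be its image under $\sigma$. Put $A=X+X'\in\g_\C$ and $v=Y-Y'\in V_\C$. Then $Av=H-H'\in iV$.

A long coroot takes only the values $0,\pm1$ on the roots not proportional to it. So, as a module over $\mathfrak s\oplus\mathfrak s'$, the algebra $\mathfrak l_\C$ is the sum of $\mathfrak s_\C$, $\mathfrak s'_\C$, trivial modules, two-dimensional modules, and copies of $\C^2\otimes\C^2$. We intersect the images of $\ad A$ and $\ad v$ on each summand. On the first two we get $\C H$ and $\C H'$. On trivial and two-dimensional modules we get zero. On $\C^2\otimes\C^2$, with weight basis $z_{\pm\pm}$, the two images are
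\[
\langle z_{++},\,z_{+-}+z_{-+}\rangle\qquad\text{and}\qquad\langle z_{--},\,z_{+-}-z_{-+}\rangle,
\]
and again we get zero. Hence $AV_\C\cap\g_\C v\subset\langle H,H'\rangle\cap V_\C=\C(H-H')$, and Lemma \ref{test} applies.
\end{proof}

\begin{lemma}
Such a subalgebra $\mathfrak s$ exists unless the symmetric space is locally $\C P^m$, ${\rm SU}(3)/{\rm SO}(3)$ or $G_2/{\rm SO}(4)$.
\end{lemma}

\begin{proof}
We use the structure theory in \cite[Chapter VI]{Knapp}. If $\sigma$ exchanges two simple ideals, any long root subalgebra will do. So let $\mathfrak l$ be simple. Then $\sigma$ preserves a maximal torus and a system of simple roots.

Suppose that $\sigma$ permutes the simple roots non-trivially. Then the type is $A_r$, $D_r$ or $E_6$. Some simple root is orthogonal to its image, and gives the required $\mathfrak s$, unless the type is $A_2$. That case is ${\rm SU}(3)/{\rm SO}(3)$.

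Otherwise $\sigma$ fixes the torus and acts on the root spaces by a non-trivial homomorphism from the root lattice to $\{\pm1\}$. Call a root odd if its sign is $-1$. Type $G_2$ gives only $G_2/{\rm SO}(4)$.

In the doubly laced types the short roots generate the root lattice, so some short root is odd. It lies in a subsystem of type $B_2$. This gives a $\sigma$-stable $\so(5)\subset\mathfrak l$, whose long roots are long in $\mathfrak l$. In a suitable basis $\sigma$ acts on it as conjugation by a diagonal matrix with entries $\pm1$ of both signs. Choose four coordinates on which this matrix has determinant $-1$. Then $\sigma$ exchanges the two ideals of the corresponding $\so(4)$, and these are long root subalgebras.

In the simply laced types, the only spaces of rank one with such an involution are the $\C P^m$. The rank is the maximal number of strongly orthogonal odd roots, so in all other cases there are orthogonal odd roots $\alpha,\beta$. Join them by a shortest chain of roots in which consecutive members are not orthogonal. After changes of sign this chain is a Dynkin diagram of type $A$. If $\gamma$ is the sum of its inner members, then $\alpha,\gamma,\beta$ are the simple roots of a $\sigma$-stable $\su(4)$. On it $\sigma$ is conjugation by ${\rm diag}(1,-1,\pm1,\mp1)$. This matrix maps the plane spanned by $(1,1,0,0)$ and $(0,0,1,1)$ to its orthogonal complement. We take for $\mathfrak s$ the $\su(2)$ of that plane.
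\end{proof}

We have already treated $\C P^m$. The two remaining spaces are excluded by counting dimensions.

\subsection{\texorpdfstring{The space ${\rm SU}(3)/{\rm SO}(3)$}{The space SU(3)/SO(3)}}

Here $\g=\so(3)$ acts irreducibly on $\R^5$. In (\ref{Ldef}) we have $L^0=0$, and $L^1$ consists of the $B\in\gl(5)$ with $B^TA+AB=0$ for all $A\in\g$. The representation $\gl(5)$ is multiplicity free, so the submodule $L^1$ is spanned by skew and symmetric matrices. A skew $B\in L^1$ commutes with $\g$, and vanishes by Schur's lemma. A symmetric $B\in L^1$ anticommutes with $\g$. It then also commutes with $[\g,\g]=\g$, and so vanishes.

Thus $C^4=C^5=0$, and the dimensions of $K^3,K^4,K^5$ are $30-25=5$, $15-5=10$ and $3$. Since $10>5+3$, exactness at $K^4$ is impossible.

\subsection{\texorpdfstring{The space $G_2/{\rm SO}(4)$}{The space G2/SO(4)}}

We complexify throughout. Let $F$ be the space of binary cubics, with its symplectic form $\epsilon$ invariant under $\mathfrak k=\mathfrak{sl}(2,\C)$. Then
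\[
V=F\oplus F,\qquad\langle(u,w),(u',w')\rangle=\epsilon(u,w')-\epsilon(w,u'),\qquad\g=\mathfrak k\oplus\spp(1)_\C ,
\]
where $\spp(1)_\C$ acts by tracefree $2\times2$ matrices on the two copies of $F$. Weights will refer to $\spp(1)_\C$. The space $\Lambda^{i,j}$ of forms of bidegree $(i,j)$ has weight $i-j$. Recall that a module with only odd weights is generated by its weight one space. We prove that
\begin{equation}\label{three}
\dim K^3\leq8,\qquad\dim K^4\geq50,\qquad\dim K^5=112 .
\end{equation}

\medskip\noindent{\it Degree three.} Let $I_1,I_2,I_3$ be the standard basis of $\spp(1)$, with K\"ahler forms $\omega_a$. Let $\sum\alpha_a\otimes I_a$ be the $\spp(1)$ part of $\kappa\in K^3$. Apply the map (\ref{pi}) for $\Phi=(\omega_1,\omega_2,\omega_3)$ to the equation $\delta\kappa=0$. Since $\mathfrak k$ fixes the $\omega_a$ and $\spp(1)$ rotates them, we get
\begin{equation}\label{cross}
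\alpha_a\wedge\omega_b=\alpha_b\wedge\omega_a .
\end{equation}
Pass to a basis $\omega_+\in\Lambda^{2,0}$, $\omega_0\in\Lambda^{1,1}$, $\omega_-\in\Lambda^{0,2}$, and take the same combinations of the $\alpha_a$. A solution of weight one has $\alpha_+\in\Lambda^{3,0}$, $\alpha_0\in\Lambda^{2,1}$, $\alpha_-\in\Lambda^{1,2}$. Multiplication by $\omega_+$ is injective on $\Lambda^{1,2}$, and multiplication by $\omega_-$ is injective on $\Lambda^{2,1}$. So $\alpha_+$ determines $\alpha_-$ and then $\alpha_0$. As $\dim\Lambda^{3,0}=4$, the only solutions of weight one are $\alpha_a=\eta\wedge\omega_a$ with $\eta\in\Lambda^{1,0}$. Hence (\ref{cross}) has an 8-dimensional space of solutions.

It remains to show that $\kappa=0$ if $\kappa\in K^3$ takes values in $\mathfrak k$. Since $\mathfrak k$ preserves both copies of $F$, we may assume $\kappa\in\Lambda^{i,j}\otimes\mathfrak k$, and by symmetry $i\leq1$. Fix the $j$ arguments from the second copy, and take the component of $\delta\kappa=0$ with values in the first copy. For $i=0$ it gives $\kappa=0$. For $i=1$ we get a map $\kappa:F\to\mathfrak k$ with $\kappa(u)u'=\kappa(u')u$. The trilinear form $\epsilon(\kappa(u)u',u'')$ is then totally symmetric. It vanishes when $u'=u''=p^3$ for a linear form $p$, because $\epsilon(Ap^3,p^3)=0$ for $A\in\mathfrak k$. So the associated cubic vanishes on all sums $p^3+q^3$. These are dense in $F$, and $\kappa=0$.

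\medskip\noindent{\it Degree four.} Let $R\in K^2$ be the curvature tensor of the symmetric space. Its component 2-forms span $\g\subset\Lambda^2$, which contains the non-degenerate form $\omega_1$. So $\Lambda^2\wedge R$ is a 28-dimensional submodule of $K^4$, with weights at most $2$.

The weight $6$ spaces of $\Lambda^4\otimes\g$ and $\Lambda^5\otimes V$ have dimensions $1$ and $0$. Their weight $4$ spaces have dimensions $4+16=20$ and $16$. So $K^4$ has at least four irreducible $\spp(1)_\C$-summands of highest weight $\geq4$, one of them of highest weight $6$. Hence $\dim K^4\geq28+7+3\cdot5=50$.

\medskip\noindent{\it Degree five.} We show that $L^2=0$, which gives $\dim K^5=336-224=112$. An element $\lambda$ lies in $L^2$ when the cyclic sum of $\langle\lambda(v_1,v_2),Av_3\rangle$ vanishes for all $A\in\g$. It is enough to consider weight one. Then $\lambda=(\lambda',\lambda'')$ with $\lambda'\in\Lambda^{2,0}\otimes F$ and $\lambda''\in\Lambda^{1,1}\otimes F$. Write
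\[
\lambda''\big((u,0),(0,w)\big)=B(u)w,\qquad\beta(u;w,w')=\epsilon(B(u)w,w').
\]
The condition for $A(u,w)=(w,0)$ says that $\beta$ is symmetric in $w,w'$, that is, $B(u)\in\spp(F)$. For $A(u,w)=(A'u,A''w)$, the condition evaluated on $(u,0),(u',0),(0,w)$ reads
\[
\epsilon\big(\lambda'(u,u'),A''w\big)=\beta(u';A'u,w)-\beta(u;A'u',w).
\]
The case $A'=1$, $A''=-1$ expresses $\lambda'$ through $\beta$. Substituting this into the case $A'=A''=A\in\mathfrak k$ shows that
\[
T(u,u',w)=\beta(u;Au',w)+\beta(u;u',Aw)
\]
is symmetric in $u,u'$, and hence totally symmetric.

Let $p,q$ be independent linear forms. Choose $A\in\mathfrak k$ with eigenvalues $3,1,-1,-3$ on $p^3,p^2q,pq^2,q^3$. If $Az=jz$, then
\[
0=T(z,p^3,q^3)=T(q^3,p^3,z)=(3+j)\,\beta(q^3;p^3,z).
\]
So $B(q^3)p^3$ is $\epsilon$-orthogonal to $p^3,p^2q,pq^2$, and is therefore a multiple of $p^3$. This holds for every $p$ independent of $q$. Any four pairwise non-proportional cubes are linearly independent, so $B(q^3)$ is a scalar. It lies in $\spp(F)$, so it is zero. Cubes span $F$, and therefore $B=0$ and $\lambda=0$.

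\medskip
This proves (\ref{three}). We also have $\dim K^2\geq1$, $\dim K^6\geq168-64=104$ and $\dim K^8=6$. Since $L^0=0$, we have $\dim K^7=48-8=40$. Therefore
\[
\chi(K)\geq1-8+50-112+104-40+6=1,
\]
and $\g$ is not elliptic.

\subsection{\texorpdfstring{The algebra $\spp(m)\oplus\mathfrak u(1)$}{The algebra sp(m)+u(1)}}

Here $C(\g)$ is the quotient of the elliptic module $C(\spp(m))$ by the submodule generated by the complex structure $I$ that spans $\mathfrak u(1)$. We complexify and apply the injective map $\pi$. The components of $\pi(I)$ span the same space as the holomorphic symplectic form $\omega_+$ and its conjugate $\omega_-$. So, up to a shift of degree, the submodule is $\Lambda/(Y_+\otimes Y_-)$. Here $Y_+\subset\Lambda^{\bullet,0}$ and $Y_-\subset\Lambda^{0,\bullet}$ are the kernels of multiplication by $\omega_+$ and $\omega_-$.

By the Lefschetz decomposition, $Y_\pm$ has dimension $\binom{2m}k-\binom{2m}{k+2}$ in degree $k\geq m$, and is zero in lower degrees. Hence
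\[
|\chi(C(\g))|=\chi(Y_+)^2=\Big(\tbinom{2m}m-\tbinom{2m}{m+1}\Big)^2\neq0,
\]
and $\g$ is not elliptic.

\subsection{End of the proof of Theorem \ref{A}}\label{sec:end}

Let $\g$ be elliptic, and split $V$ orthogonally into irreducible subspaces $V_i$. Let $R\in K^2\subset{\rm Sym}^2\g$. Then $R(u,w)=0$ when $u,w$ lie in different summands. By the Bianchi identity $R=\sum R_i$, where $R_i$ is a curvature tensor on $V_i$ with values in $\g\cap\so(V_i)$.

Let $V'$ be the sum of those $V_i$ for which $R_i\neq0$ for some $R$, and let $V''$ be the sum of the others. For $V_i\subset V'$, the algebra $\g|_{V_i}$ is irreducible and has a non-zero curvature tensor. It is elliptic by Lemma \ref{summand}. By the preceding subsections it is in (\ref{list}), and in particular it is simple. Its non-zero ideal $\g\cap\so(V_i)$ is therefore all of it. So $\g=\g'\oplus\g''$, where $\g'$ is the sum of these ideals and $\g''=\g\cap\so(V'')$. By the choice of $V''$, no non-zero curvature tensor takes values in $\g''$. This proves (ii).

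By the Ambrose-Singer theorem the holonomy algebra is spanned by values of elements of $K^2$, so it lies in $\g'$. If it equals $\g$, then $\g''=0$. If it annihilates no non-zero vector, then $V''=0$. Together with (i) this proves (iii).

In any case the holonomy group of the universal cover lies in the connected group of $\g'$. This group is simply connected and fixes a spinor, so the universal cover has a parallel spinor. Conversely, if there is such a spinor, then (i) applies to the holonomy structure. Theorem \ref{A} is proved.

The summand $\g''$ cannot be dropped from (ii). Let $\spp(1)$ act on $\mathbb H^m$, $m\geq2$, by scalar multiplication. By (\ref{Ldef}), the transpose of its Spencer map is, up to sign, the map (\ref{pi}) for the three K\"ahler forms. So $\im\delta$ is dual to $C(\spp(m))$. This algebra is therefore elliptic, although it is not special.

\section{Characterisation of Einstein equations}

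We now prove Theorem \ref{B}. Let the Clifford algebra of $V$ act on itself from the left, with its usual inner product, and let $\so(V)$ act through the spin representation. Since $\g$ is special, the subspace annihilated by $\g$ is non-zero. Let $\psi_1,\dots,\psi_l$ be an orthonormal basis of it. For $\Gamma\in\Lambda^1\otimes\so(V)$ put
\begin{equation}
Q(\Gamma,\Gamma)=\frac4l\sum_{\mu=1}^l\Big(\sum_i|\Gamma_{e_i}\psi_\mu|^2-\Big|\sum_ie_i\cdot\Gamma_{e_i}\psi_\mu\Big|^2\Big).
\end{equation}
This depends only on $\Gamma$ modulo $\g$, and not on the basis. It is invariant under $N$, whose lift to ${\rm Pin}(n)$ preserves the span of the $\psi_\mu$. So $Q$ is a parallel form on $C^2$.

The identity to be proved is local. Choose a coframe $\theta$ of the $G$-structure on a ball, with $\g$-valued connection form $\varpi$, and a field of endomorphisms $x$ with compact support in the ball. The coframe $\theta_t=(1+tx)\theta$ defines a metric $g_t$ with $\dot g_0=2s$. Write $d^\nabla x=\delta\Gamma$ with $\Gamma\in\Lambda^1\otimes\so(V)$, so that $\Gamma$ represents $dx\in C^2$. Since $d\theta_t+\varpi\wedge\theta_t=t\,\Gamma\wedge\theta$, the connection form of $g_t$ is $\varpi-t\Gamma+O(t^2)$.

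Let $\psi$ be the spinor with constant components $\psi_\mu$ in the coframe $\theta_t$. It has unit length, and its covariant derivative $-t\Gamma\psi_\mu+O(t^2)$ has compact support. We integrate the Lichnerowicz formula for $\psi$ and average over $\mu$. This gives
\[
\int\Scal(g_t)\,{\rm vol}_{g_t}=-t^2\int Q(dx,dx)+O(t^3).
\]
The derivative of the left-hand side is $-\int\langle\Ein(g_t),\dot g_t\rangle\,{\rm vol}_{g_t}$, and $g_0$ is Ricci-flat. Hence
\[
\int Q(dx,dx)=\int\langle\Ein'(2s),s\rangle .
\]
The operator $\Ein'$ is formally self-adjoint at a Ricci-flat metric. Polarisation now gives $d^*dx=\Ein'(2s)$.

\section{The Dirac operator}

In this section $\g$ is special, and we prove Theorem \ref{Cthm}.

\subsection{Higher homotopies}

We already have $h_0$ and $h_1$. We construct equivariant families $h_j(\xi)$ of degree $1-2j$, linear in $\xi$, such that
\begin{equation}\label{higher}
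h_jh_0+h_0h_j=T_j:=-\sum_{a=1}^{j-1}h_ah_{j-a},\qquad j\geq2 .
\end{equation}
Suppose that this has been done below $j$, and put $H=h_0+\dots+h_{j-1}$. Then $H^2$ equals $|\xi|^2-T_j$ plus terms of degree less than $2-2j$. The component of degree $3-2j$ of $[H,H^2]=0$ shows that $T_j$ commutes with $h_0$. For reasons of degree $T_j$ vanishes on $C^{\leq1}$. So Lemma \ref{extend}, starting from $h=0$ on $C^{\leq2}$, produces $h_j$. Only finitely many $h_j$ are non-zero.

By (\ref{h1}) and (\ref{higher}), the odd endomorphism $c(\xi)=\sum_j(-1)^jh_j(\xi)$ satisfies $c(\xi)^2=-|\xi|^2$. So $C$ is an $N$-equivariant Clifford module. The $c(\xi)$ with $|\xi|=1$ generate a compact group, which is normalised by $N$ and by the parity operator. We choose a positive definite inner product invariant under all of these. The $c(\xi)$ are then skew, so the Dirac operator
\[
D=\sum_ic(e_i)\nabla_{e_i}=d+d_{-1}+d_{-3}+\cdots,\qquad d_{1-2j}=(-1)^j\sum_ih_j(e_i)\nabla_{e_i},
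\]
is formally self-adjoint. By (\ref{donder}), on $C^1$ we get the de Donder operator
\begin{equation}\label{gauge}
d_{-1}x=-2\,{\rm div}\,s+{\rm grad}\,\tr s .
\end{equation}

\subsection{Computation of the square}

Write the curvature of $M$ as
\[
\sum_{i<j}(e_i\curlywedge e_j)\otimes R(e_i,e_j)=\sum_{a,b}R_{ab}\,A_a\otimes A_b,\qquad R_{ab}=R_{ba},
\]
where $A_a$ is a basis of $\g$. The standard Laplacian \cite{SW} on any associated bundle is
\begin{equation}\label{standard}
\Delta=\nabla^*\nabla+\sum R_{ab}A_aA_b .
\end{equation}
It commutes with all bundle maps induced by equivariant maps. In particular it preserves the degree in $C$.

We compare it with $D^2$ as in \cite{SW}. Let $\sigma_a$ be the image of $A_a$ under the spin representation $e_i\curlywedge e_j\mapsto\frac12c(e_i)c(e_j)$, $i\neq j$. Since $c$ is equivariant, the endomorphism $\tau_a=A_a-\sigma_a$ of $C$ commutes with every $c(\xi)$. The Weitzenb\"ock formula reads $D^2=\nabla^*\nabla+2\sum R_{ab}\sigma_aA_b$. Therefore
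\[
\mathcal E:=D^2-\Delta=\sum R_{ab}\sigma_a\sigma_b-\sum R_{ab}\tau_a\tau_b .
\]
The first sum is $\Scal/8=0$. So $\mathcal E$ is a bundle endomorphism commuting with every $c(\xi)$.

On a vector field $v$ we have $d^2v=0$, so (\ref{gauge}) gives $D^2v=d_{-1}dv=\nabla^*\nabla v-\Ric v$. Also $\Delta v=\nabla^*\nabla v+\Ric v$. As $M$ is Ricci-flat, $\mathcal E$ vanishes on $C^0$. Suppose that $\mathcal E\neq0$ at some point, and take its non-zero homogeneous component of highest degree. This component commutes with every $h_0(\xi)$ and vanishes on $C^0$. But $C^0$ generates $C$ as a $\Lambda$-module, so the component is zero. This contradiction proves that $D^2=\Delta$.

The part of degree zero is $dd_{-1}+d_{-1}d=\Delta$. On $C^1$ it shows that the symmetric part of $d_{-1}dx$ is
\[
\Delta s-{\rm sym}\,\nabla\big({-2}\,{\rm div}\,s+{\rm grad}\,\tr s\big).
\]
This is the usual formula for $\Ric'(2s)$, see \cite[Theorem 1.174]{Besse}.

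\subsection{Cohomology}

Let $M$ be compact. The operator $\Delta=dd_{-1}+d_{-1}d$ is elliptic and self-adjoint, and it commutes with $d$. So the sections of $C$ split into the subcomplexes $\ker\Delta$ and $\im\Delta$. A closed section in $\im\Delta$ has the form $\Delta y$ with $y$ closed, and so equals $dd_{-1}y$. A section $y$ of $C^k$ with $\Delta y=0$ satisfies $Dy=0$, and the component of degree $k+1$ of this equation is $dy=0$. Hence the cohomology is $\ker\Delta$. This completes the proof of Theorem \ref{Cthm}.

When $G$ is ${\rm SU}(m)$, ${\rm Sp}(m)$, $G_2$ or ${\rm Spin}(7)$, the injective map $\pi$ sends $\ker\Delta$ to harmonic forms. So in every degree $k$ the cohomology of (\ref{complex}) injects into $\bigoplus_iH^{k-1+\deg\Phi_i}(M,\R)$. For $k=1,2$ this is due to Goto \cite{Goto}.

\subsection{Splitting in four dimensions}

For $\g=\su(2)\subset\so(4)$ the construction is equivariant under $N={\rm SO}(4)$. As a Clifford module, $C_\C=(S_+\oplus S_-)\otimes W$ for some representation $W$ of ${\rm Spin}(4)$, and $D$ is the Dirac operator twisted by $W$. We follow the convention of \cite{KS}, in which $S_\pm^2$ are the symmetric squares and $E=S_+^2$. Then
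\[
C^1\oplus C^3=(S_+\otimes S_+)\oplus(S_-\otimes S_-\otimes S_+^2),\qquad C^0\oplus C^2=(S_-\otimes S_+)\oplus(S_+\otimes S_-\otimes S_+^2).
\]
The representation ring of ${\rm Spin}(4)$ has no zero divisors, so $W=S_+\oplus(S_-\otimes S_+^2)$. Hence $D:C^1\oplus C^3\to C^0\oplus C^2$ is isomorphic to the sum of the two Dirac operators $D_4$ and $D_{12}$ of \cite{KS}. The extra operator $E\to TM$ in their gauge fixing sits in the place of our $d_{-3}$.

\begin{thebibliography}{99}

\bibitem{AHS} M.~F.~Atiyah, N.~J.~Hitchin and I.~M.~Singer, \emph{Self-duality in four-dimensional Riemannian geometry}, Proc. Roy. Soc. London A {\bf 362} (1978), 425--461.

\bibitem{Besse} A.~L.~Besse, \emph{Einstein manifolds}, Springer, 1987.

\bibitem{Bryant87} R.~L.~Bryant, \emph{Metrics with exceptional holonomy}, Ann. of Math. {\bf 126} (1987), 525--576.

\bibitem{Bryant00} R.~L.~Bryant, \emph{Calibrated embeddings in the special Lagrangian and coassociative cases}, arXiv:math/9912246.

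\bibitem{Eisenbud} D.~Eisenbud, \emph{Homological algebra on a complete intersection, with an application to group representations}, Trans. Amer. Math. Soc. {\bf 260} (1980), 35--64.

\bibitem{Goto} R.~Goto, \emph{Moduli spaces of topological calibrations, Calabi-Yau, hyperK\"ahler, $G_2$ and ${\rm Spin}(7)$ structures}, arXiv:math/0112197.

\bibitem{Hattori} K.~Hattori, \emph{A rigidity theorem for quaternionic K\"ahler structures}, arXiv:0810.5618.

\bibitem{Joyce} D.~D.~Joyce, \emph{Compact manifolds with special holonomy}, Oxford University Press, 2000.

\bibitem{Knapp} A.~W.~Knapp, \emph{Lie groups beyond an introduction}, second edition, Birkh\"auser, 2002.

\bibitem{Krasnov} K.~Krasnov, \emph{Dynamics of Cayley forms}, preprint, 2024.

\bibitem{KS} K.~Krasnov and A.~Shaw, \emph{Pleba\'nski complex}, arXiv:2502.19027.

\bibitem{BPS} J.~Kupka, C.~Strickland-Constable, E.~E.~Svanes, D.~Tennyson and F.~Valach, \emph{BPS complexes and Chern-Simons theories from $G$-structures in gauge theory and gravity}, arXiv:2406.03550.

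\bibitem{Quillen} D.~G.~Quillen, \emph{Formal properties of over-determined systems of linear partial differential equations}, thesis, Harvard University, 1964.

\bibitem{SW} U.~Semmelmann and G.~Weingart, \emph{Vanishing theorems for quaternionic K\"ahler manifolds}, J. Reine Angew. Math. {\bf 544} (2002), 111--132.

\bibitem{Shamash} J.~Shamash, \emph{The Poincar\'e series of a local ring}, J. Algebra {\bf 12} (1969), 453--470.

\bibitem{Shaw1} A.~Shaw, \emph{General Relativity via differential forms -- explorations in Plebanski's formalism for GR}, arXiv:2604.20772.

\bibitem{Shaw2} A.~Shaw, \emph{Hyperbolic chiral numerical schemes for General Relativity}, arXiv:2611.26325.

\bibitem{Simons} J.~Simons, \emph{On the transitivity of holonomy systems}, Ann. of Math. {\bf 76} (1962), 213--234.

\bibitem{Wang} M.~Y.~Wang, \emph{Parallel spinors and parallel forms}, Ann. Global Anal. Geom. {\bf 7} (1989), 59--68.

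\bibitem{Witten} E.~Witten, \emph{A new proof of the positive energy theorem}, Comm. Math. Phys. {\bf 80} (1981), 381--402.

\bibitem{Zhang} X.~Zhang, \emph{Dolbeault-type complexes on $G_2$- and ${\rm Spin}(7)$-manifolds}, arXiv:2111.13541.

\end{thebibliography}

\end{document}
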